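\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Odd cohomology of convolution fibres]{Odd cohomology and affine pavings of convolution fibres}
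\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fibres of convolution morphisms for the affine Grassmannian of a complex simple group need not be paved by affine spaces, which answers a question of Haines. In fact, every simple group of rank at least two has a convolution fibre with nonzero rational cohomology in odd degree. The odd classes are detected on the fixed point set of a subtorus containing the loop rotations.

More precisely, fix a set of dominant coweights that is closed under duality. All fibres formed from it have vanishing odd rational cohomology if and only if the corresponding representations of the dual group are weight multiplicity free. They are all paved by affine spaces if and only if each coweight is minuscule or, in type $A$, a multiple of the first or the last fundamental coweight.
\end{abstract}
\maketitle

\section{Introduction}

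Many fibres that occur in geometric representation theory can be paved by affine spaces, and therefore have cohomology in even degrees only. For the convolution morphisms of the affine Grassmannian of a reductive group $G$, which define the tensor product in the geometric Satake equivalence \cite{Lusztig, MV}, Haines \cite{Haines} constructed such pavings when all coweights involved are minuscule, and asked whether they exist beyond this case. Affine pavings are also known for the fibres of maps of Demazure type \cite{dCHL} and, in type $A$, for varieties of partial flags fixed by a unipotent element \cite{Shimomura}. For arbitrary coweights there are pavings by products of affine spaces and tori \cite{CHS, Haines2}. These do not decide the question, and we are not aware of an earlier example of a convolution fibre in an affine Grassmannian that has no affine paving.

Our first aim is to produce such examples. If a projective variety with a torus action has no odd cohomology, then neither has the fixed point set of any subtorus. In Section \ref{sec:fixed} we find, among the fixed points of a convolution fibre, certain varieties of galleries in a finite-dimensional flag variety. The weight zero part of their cohomology is controlled by the $0$-Hecke algebra, as we explain in Section \ref{sec:prep}. For $\PGL_3$ and four copies of the highest coroot one obtains in this way a cycle of eight projective lines.

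In Section \ref{sec:rational} we show that any weight of multiplicity at least two gives rise to a gallery variety with odd cohomology. It follows that for a set $\Lambda$ of dominant coweights closed under duality, the odd rational cohomology of all fibres formed from $\Lambda$ vanishes exactly if the Schubert varieties indexed by $\Lambda$ are rationally smooth (Theorem \ref{thm:rational}).

Rational smoothness does not suffice for the existence of pavings. In Section \ref{sec:pavings} we use disconnected subgroups of the torus to find $2$- or $3$-torsion in three further families, and we construct affine pavings in all remaining cases. The resulting classification is Theorem \ref{thm:pavings}. In particular, $\PGL_2$ is the only simple adjoint group all of whose convolution fibres are paved by affine spaces. Smith theory for loop rotations has been applied to the affine Grassmannian before, for a different purpose, by Riche and Williamson \cite{RW}.

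The arguments so far allow an arbitrary number of factors. In Section \ref{sec:two} we prove that two factors suffice for a counterexample unless $G$ is of type $A_1,\dots,A_4$ or $B_2$.

\section{Preparations}\label{sec:prep}

Varieties are complex and reduced, but may be reducible, and $H^*$ is singular cohomology. Throughout, $k$ is a field of characteristic $p\geq 0$. A variety is \emph{paved by affine spaces} if it has a finite filtration by closed subvarieties whose successive differences are isomorphic to affine spaces. If a projective variety $X$ has such a paving, then the long exact sequences for cohomology with compact support show that $H^{\odd}(X;k)=0$ for every $k$.

The following consequence of Smith theory is standard.

\begin{lem}\label{lem:smith}
Let an algebraic torus $A$ act on a projective variety $X$, and let $K\subset A$ be a closed subgroup. Assume that $K$ is connected, or that $p>0$ and $K/K^0$ is a $p$-group. Then
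\[
\dim H^{\odd}(X^K;k)\leq \dim H^{\odd}(X;k).
\]
\end{lem}
\begin{proof}
If $p=0$, then $X^K$ is the fixed point set of the maximal compact subgroup of $K$, which is a compact torus. If $p>0$, the elements of $p$-power order are Zariski dense in $K$, so $X^K$ is the fixed point set of a finite $p$-group. In both cases the inequalities of Borel and Smith--Floyd \cite[Chapter III, Sections 7 and 10]{Bredon} give $\dim H^*(X^K;k)\leq\dim H^*(X;k)$. As $A$ acts on $X$ and on $X^K$ with the same fixed points, we also have $\chi(X^K)=\chi(X^A)=\chi(X)$. The claim follows because $2\dim H^{\odd}=\dim H^*-\chi$.
\end{proof}

\begin{lem}\label{lem:count}
Let $Z$ be a nonempty projective variety which has a model of finite type over $\ZZ$ such that $|Z(\FF_q)|=P(q)$ for a polynomial $P$ and all prime powers $q$. If $P(0)\leq 0$, then $H^{\odd}(Z;k)\neq 0$ for every $k$.
\end{lem}
\begin{proof}
By Katz's theorem \cite{Katz} the Hodge--Deligne polynomial of $Z$ is $P(xy)$. Its constant term is
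\[
P(0)=\sum_i(-1)^i\dim W_0H^i(Z;\QQ).
\]
The summand for $i=0$ is the number of connected components of $Z$, hence positive. Thus some summand with odd $i$ is nonzero. This proves the claim for $\QQ$, and the universal coefficient theorem gives it for all fields.
\end{proof}

Let now $H$ be a connected reductive group with flag variety $\cB$ and Weyl group $W_H$. We denote by $S$ the set of simple reflections, by $w_0$ the longest element, and by $\pos(B,B')\in W_H$ the relative position of $B,B'\in\cB$. Let $\Omega\subset W_H$ be a nonempty lower set for the Bruhat order. We put $\Omega_i=\Omega$ for odd $i$ and $\Omega_i=\Omega^{-1}$ for even $i$. Fixing $B,B'\in \cB$ with $\pos(B,B')=w_0$, we obtain a projective variety
\[
Z_r(\Omega)=\{(B_0,\dots,B_r)\in\cB^{r+1}\mid B_0=B,\ B_r=B',\ \pos(B_{i-1},B_i)\in\Omega_i\}.
\]
If the $\Omega_i$ are replaced by sets $\{1,s_i\}$ with $s_i\in S$, this construction gives the brick manifolds of \cite{Escobar}, which are smooth. The varieties $Z_r(\Omega)$ are in general reducible.

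For $J\subset S$ let $W_J$ be the subgroup generated by $J$, and set
\[
c_J(\Omega)=\sum_{w\in\Omega\cap W_J}(-1)^{\ell(w)}.
\]

\begin{dfn}
The set $\Omega$ is \emph{critical} if $c_S(\Omega)<0$ and $c_J(\Omega)=0$ for all nonempty proper subsets $J\subset S$.
\end{dfn}

A critical set can only exist if $|S|\geq 2$. If $S=\{s_1,s_2\}$, then $\{1,s_1,s_2\}$ is critical.

\begin{prop}\label{prop:galleries}
In each of the following situations $H^{\odd}(Z_r(\Omega);k)\neq 0$ for every $k$:
\begin{enumerate}
\item $\Omega$ is critical, $r$ is sufficiently large, and $r+\ell(w_0)$ is odd.
\item $|S|\geq 2$, $\ell(w_0)$ is odd, $\Omega=W_H\setminus\{w_0\}$ and $r=2$.
\end{enumerate}
\end{prop}
\begin{proof}
We first check that $Z_r(\Omega)$ is nonempty. In case (1) the equations $c_{\{s\}}(\Omega)=0$ say that $S\subset\Omega$. For $r\geq\ell(w_0)$ we may therefore take a minimal gallery from $B$ to $B'$ and repeat its last term. In case (2) we use a factorisation $w_0=s\cdot sw_0$ with $s\in S$.

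Let $\cH$ be the Hecke algebra of $W_H$ over $\ZZ[q]$, with its standard basis $T_w$, so that $T_s^2=(q-1)T_s+q$. Write $T_\Omega=\sum_{w\in\Omega}T_w$. By \cite{Iwahori}, the incidence matrices of the relations $\pos=w$ on $\cB(\FF_q)$ multiply like the $T_w$. Hence $|Z_r(\Omega)(\FF_q)|=P(q)$, where $P$ is the coefficient of $T_{w_0}$ in $T_{\Omega_1}\cdots T_{\Omega_r}$. By Lemma \ref{lem:count} it suffices to show that $P(0)\leq 0$.

We compute in the specialisation $\cH_0$ of $\cH\otimes\QQ$ at $q=0$. By \cite{Norton}, its irreducible representations are the one-dimensional characters $\chi_J$, $J\subset S$, given by
\[
\chi_J(T_w)=\begin{cases}(-1)^{\ell(w)} & w\in W_J\\ 0 & w\notin W_J.\end{cases}
\]
Their common kernel is the radical $\mathcal R$ of $\cH_0$, which is a nilpotent ideal. Consider
\[
e_+=\sum_{w\in W_H}T_w,\qquad e_-=(-1)^{\ell(w_0)}T_{w_0}.
\]
For $s\in S$ we have $T_se_+=e_+T_s=0$ and $T_se_-=e_-T_s=-e_-$. Thus, for all $a\in\cH_0$,
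\[
ae_+=e_+a=\chi_\varnothing(a)e_+,\qquad ae_-=e_-a=\chi_S(a)e_-.
\]
Moreover, $\chi_J(e_+)$ is $1$ for $J=\varnothing$ and $0$ otherwise, while $\chi_J(e_-)$ is $1$ for $J=S$ and $0$ otherwise. So $e_+$ and $e_-$ are orthogonal central idempotents that annihilate $\mathcal R$.

In case (1) put $c=c_S(\Omega)$. Since $\chi_J(T_{\Omega_i})=c_J(\Omega)$ and $c_\varnothing(\Omega)=1$, we can write $T_{\Omega_i}=e_++ce_-+n_i$ with $n_i\in\mathcal R$. As soon as $\mathcal R^r=0$ this gives
\[
T_{\Omega_1}\cdots T_{\Omega_r}=e_++c^re_-.
\]
Because $c$ is a negative integer and $r+\ell(w_0)$ is odd, we obtain
\[
P(0)=1+(-1)^{\ell(w_0)}c^r=1-|c|^r\leq 0.
\]
In case (2) we have $T_{\Omega_1}=T_{\Omega_2}=e_++e_-$. This is an idempotent in which $T_{w_0}$ has coefficient zero, so $P(0)=0$.
\end{proof}

\section{Notation for convolution fibres}\label{sec:notation}

From now on $G$ is a complex simple group of adjoint type. Little is lost by this assumption, because a convolution fibre for a reductive group is a product of convolution fibres for the simple factors of its adjoint group.

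We fix a maximal torus $T$, with root system $\Phi$, and a set $\Phi^+$ of positive roots. We write $\omega_i$ for the fundamental coweights and $\rho$ for their sum. For coweights, $\gamma\leq\lambda$ means that $\lambda-\gamma$ is a sum of positive coroots. The dominant Weyl conjugate of $\gamma$ is $\gamma^+$, and the dual of a dominant coweight $\lambda$ is $\lambda^*=(-\lambda)^+$. We count $0$ among the minuscule coweights.

A dominant coweight $\lambda$ is the highest weight of an irreducible representation $V_\lambda$ of the Langlands dual group. We denote its weight multiplicities by $m_\lambda(\gamma)$ and its set of weights by
\[
\Pi(\lambda)=\{\gamma\mid\gamma^+\leq\lambda\}.
\]
The representation is \emph{weight multiplicity free} if $m_\lambda(\gamma)\leq 1$ for all $\gamma$.

Let $\cO=\CC[[t]]$, $\cK=\CC((t))$ and $\Gr=G(\cK)/G(\cO)$. Each coweight $\gamma$ defines a point $t^\gamma\in\Gr$. The distance $d$ is the $G(\cK)$-invariant function on $\Gr\times\Gr$ with
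\[
d(t^\gamma,t^\delta)=(\delta-\gamma)^+.
\]
It satisfies $d(L',L)=d(L,L')^*$, and $d(L,L')\leq\lambda$ is a closed condition. The Schubert variety of $\lambda$ is $\Gr_{\leq\lambda}=\{L\mid d(t^0,L)\leq\lambda\}$. For dominant coweights $\lambda_\bullet=(\lambda_1,\dots,\lambda_r)$ and $L,L'\in\Gr$ we consider the projective variety
\[
F(\lambda_\bullet;L,L')=\{(L_0,\dots,L_r)\mid L_0=L,\ L_r=L',\ d(L_{i-1},L_i)\leq\lambda_i\}.
\]
It is isomorphic to $F(\lambda_\bullet;t^0,t^\nu)$ for $\nu=d(L,L')$, and this is the fibre over $t^\nu$ of the convolution morphism
\[
\pi:\Gr_{\leq\lambda_1}\mathbin{\tilde\times}\cdots\mathbin{\tilde\times}\Gr_{\leq\lambda_r}\longrightarrow\Gr.
\]
If all $\lambda_i$ belong to a set $\Lambda$ of dominant coweights, we speak of a \emph{$\Lambda$-fibre}. We call $\Lambda$ \emph{symmetric} if $\Lambda^*=\Lambda$. This is automatic unless $G$ is of type $A_n$, $D_{2n+1}$ or $E_6$.

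The torus $\hat T=T\times\CC^*$ acts on $\Gr$, the second factor by loop rotation, that is, by rescaling $t$. It preserves $d$ and fixes all $t^\gamma$, hence it acts on each $F(\lambda_\bullet;t^\gamma,t^\delta)$.

\section{Fixed points in convolution fibres}\label{sec:fixed}

We say that a root subsystem $\Psi\subset\Phi$ is \emph{$p$-admissible} if $\Psi=\Phi\cap\ZZ\Psi$ and the torsion subgroup of $\ZZ\Phi/\ZZ\Psi$ is a $p$-group. For $p=0$ we require the torsion subgroup to be trivial. A Levi subsystem, i.e., one with $\Psi=\Phi\cap\QQ\Psi$, is $p$-admissible for every $p$, because each of its bases extends to a base of $\Phi$.

Let $\Psi$ be $p$-admissible, let $K_0\subset T$ be the common kernel of its roots, and put
\[
K=K_0\times\CC^*\subset\hat T.
\]
The character group of $K_0$ is $\ZZ\Phi/\ZZ\Psi$, so Lemma \ref{lem:smith} applies to $K$. The identity component $H$ of the centraliser of $K_0$ in $G$ is reductive with root system $\Psi$. We use the notation of Section \ref{sec:prep} for $H$, with positive roots $\Psi^+=\Psi\cap\Phi^+$. In particular, $w_0$ is the longest element of $W_H$. A coweight $\mu$ is \emph{$\Psi$-positive} if $\langle\beta,\mu\rangle>0$ for all $\beta\in\Psi^+$.

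\begin{lem}\label{lem:component}
If $\mu$ is $\Psi$-positive, then the stabiliser of $t^\mu$ in $H$ is the Borel subgroup $B_H^-$ with roots $-\Psi^+$, and $H\cdot t^\mu$ is open and closed in $\Gr^K$.
\end{lem}
\begin{proof}
The stabiliser of $t^\mu$ in $G$ is the parabolic subgroup $P$ whose roots are the $\alpha$ with $\langle\alpha,\mu\rangle\leq0$. This proves the first claim.

The fixed point set of the loop rotations is the disjoint union of the projective varieties $G\cdot t^\gamma$ for dominant $\gamma$, see \cite[Section 2]{MV}, and each Schubert variety meets only finitely many of them. The fixed point set of $K_0$ in $G\cdot t^\mu=G/P$ is smooth. Its tangent space at $t^\mu$ is $(\mathfrak g/\mathfrak p)^{K_0}=\mathfrak h/(\mathfrak h\cap\mathfrak p)$, so the closed orbit $H\cdot t^\mu$ is one of its connected components.
\end{proof}

Given a dominant coweight $\lambda$ and $\Psi$-positive coweights $\mu,\mu'$, we set
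\begin{equation}\label{eq:Omega}
\Omega=\{w\in W_H\mid\mu-w\mu'\in\Pi(\lambda)\}.
\end{equation}

\begin{prop}\label{prop:fixed}
The set $\Omega$ is a lower set in $W_H$. If it is nonempty, then for every $r\geq1$ there is a $\hat T$-stable $\{\lambda,\lambda^*\}$-fibre $F$ with $r$ factors such that $Z_r(\Omega)$ is isomorphic to a union of connected components of $F^K$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:component}, the orbit maps through $t^\mu$ and $t^{\mu'}$ define $H$-equivariant embeddings $\iota$ and $\iota'$ of $\cB=H/B_H^-$ onto open and closed subsets of $\Gr^K$. If $\pos(B,B')=w$, then some element of $H$ carries $(\iota B,\iota'B')$ to $(t^\mu,t^{w\mu'})$. Hence $d(\iota'B',\iota B)=(\mu-w\mu')^+$, and
\begin{equation}\label{eq:position}
\pos(B,B')\in\Omega\ \Leftrightarrow\ d(\iota'B',\iota B)\leq\lambda\ \Leftrightarrow\ d(\iota B,\iota'B')\leq\lambda^*.
\end{equation}
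This is a closed condition on $(B,B')$, so $\Omega$ is a lower set.

Put $\iota_i=\iota$ and $\lambda_i=\lambda$ for even $i$, and $\iota_i=\iota'$ and $\lambda_i=\lambda^*$ for odd $i$. Choose $T$-fixed points $B_0,B_r\in\cB$ in relative position $w_0$, and let $F=F(\lambda_\bullet;\iota_0B_0,\iota_rB_r)$. The points $(L_0,\dots,L_r)\in F$ with $L_i\in\iota_i(\cB)$ for all $i$ form an open and closed subset of $F^K$. By \eqref{eq:position} this subset is the image of $Z_r(\Omega)$ under $\iota_0\times\dots\times\iota_r$.
\end{proof}

Together with Lemma \ref{lem:smith} and Proposition \ref{prop:galleries} this yields

\begin{cor}\label{cor:criterion}
Let $\Psi$ be $p$-admissible, and let $\Omega$ be as in \eqref{eq:Omega}.
\begin{enumerate}
\item If $\Omega$ is critical, then $H^{\odd}(F;k)\neq0$ for some $\{\lambda,\lambda^*\}$-fibre $F$.
\item If $\Psi$ is of type $A_2$ or $A_1\times A_1\times A_1$ and $\Omega=W_H\setminus\{w_0\}$, then the same holds for a fibre with two factors.
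\end{enumerate}
\end{cor}

\begin{ex}\label{ex:octagon}
Let $G=\PGL_3$ and $\Psi=\Phi$, and let $\lambda=\mu=\mu'=\rho$, which here is the highest coroot. The coweight $\rho-w\rho$ is zero or a coroot only for $\ell(w)\leq1$, so $\Omega=\{1,s_1,s_2\}$.

The variety $Z_4(\Omega)$ consists of the sequences of five flags in $\PP^2$ with given opposite ends in which consecutive flags share the point or the line. Prescribing for each step which of the two may move gives a word of length four in $s_1,s_2$. Eight of these words contain a reduced expression of $w_0$ as a subword, and each of them contributes a projective line. The other words contribute nothing. Two lines can only meet in a sequence with a repeated flag. There are eight such sequences, each lies on two lines, and each line contains two of them. The lines form an octagon, so $H^1(Z_4(\Omega);\QQ)=\QQ$.

Consequently, $F(\rho,\rho,\rho,\rho;t^0,t^{2\rho})$ has nonzero odd rational cohomology. Note that $\rho=\omega_1+\omega_2$ is a sum of minuscule coweights.
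\end{ex}

\section{The odd rational cohomology}\label{sec:rational}

In Example \ref{ex:octagon} the representation $V_\lambda$ has a zero weight space of dimension two. The next proposition shows that any multiple weight has the same effect.

\begin{prop}\label{prop:multiple}
If $V_\lambda$ is not weight multiplicity free, then there are a Levi subsystem $\Psi$ and $\Psi$-positive coweights $\mu,\mu'$ for which the set \eqref{eq:Omega} is critical.
\end{prop}
\begin{proof}
Let $\kappa$ be maximal with respect to $\leq$ among the weights of multiplicity at least two, and put $m=m_\lambda(\kappa)$. Then $\kappa$ is dominant, because $\kappa^+\geq\kappa$ has the same multiplicity, and $\kappa\neq\lambda$.

Let $\Delta$ be the set of simple reflections of $G$. For $J\subset\Delta$ let $h_J$ be the dimension of the space of vectors of weight $\kappa$ in $V_\lambda$ that are killed by the raising operators $E_j$, $j\in J$. This is the multiplicity of the irreducible representation of highest weight $\kappa$ in the restriction of $V_\lambda$ to the Levi subgroup of the dual group given by $J$. The Weyl character formula for this subgroup yields
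\[
h_J=\sum_{w\in W_J}(-1)^{\ell(w)}m_\lambda(\kappa+\rho-w\rho).
\]
For $w\neq1$ we have $\kappa+\rho-w\rho>\kappa$, so the corresponding multiplicity is $0$ or $1$ by the choice of $\kappa$. Thus
\begin{equation}\label{eq:cJ}
c_J:=\sum_{\substack{w\in W_J\\ \kappa+\rho-w\rho\in\Pi(\lambda)}}(-1)^{\ell(w)}=h_J-m+1.
\end{equation}

As $\kappa\neq\lambda$ we have $h_\Delta=0$, hence $c_\Delta<0$. Choose $S\subset\Delta$ minimal with $c_S<0$, and let $J$ be a nonempty proper subset of $S$. Then $c_J\geq0$ by minimality, and $c_J\leq1$ by \eqref{eq:cJ}. If $c_J=1$, then $h_J=m$, so all $E_j$ with $j\in J$ vanish on the whole weight space. This implies $h_{S\setminus J}=h_S$ and hence $c_{S\setminus J}<0$, contrary to the choice of $S$. Therefore $c_J=0$.

Now let $\Psi$ be the standard Levi subsystem given by $S$, and let $\mu=\kappa+\rho$ and $\mu'=\rho$. Then $c_J(\Omega)=c_J$ for all $J\subset S$, so $\Omega$ is critical.
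\end{proof}

\begin{thm}\label{thm:rational}
For a symmetric set $\Lambda$ of dominant coweights the following conditions are equivalent:
\begin{enumerate}
\item $H^{\odd}(F;\QQ)=0$ for every $\Lambda$-fibre $F$.
\item $V_\lambda$ is weight multiplicity free for every $\lambda\in\Lambda$.
\item $\Gr_{\leq\lambda}$ is rationally smooth for every $\lambda\in\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Proposition \ref{prop:multiple} and Corollary \ref{cor:criterion}.

The other implications are well known. We use three facts on the intersection complexes $\IC_\lambda$ of the Schubert varieties, see \cite{Lusztig} and \cite{MV}. The stalk of $\IC_\lambda$ at $t^\gamma$ has total dimension $m_\lambda(\gamma)$. It is concentrated in degrees congruent to $\dim\Gr_{\leq\lambda}$ modulo $2$, and this parity depends only on the connected component of $\Gr$. Finally, a convolution of such complexes is a direct sum of unshifted complexes $\IC_\nu$.

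By the first fact, (2) holds if and only if each $\IC_\lambda$, $\lambda\in\Lambda$, is a shifted constant sheaf, which is condition (3). In that case
\[
R\pi_*\QQ[D]=\IC_{\lambda_1}*\dots*\IC_{\lambda_r},\qquad D=\dim\Gr_{\leq\lambda_1+\dots+\lambda_r},
\]
for all $\lambda_i\in\Lambda$. By the other two facts the stalks of $R\pi_*\QQ$ lie in even degrees. Proper base change gives (1).
\end{proof}

The zero weight of the adjoint representation has multiplicity equal to the rank, so we obtain

\begin{cor}\label{cor:rank}
If $G$ has rank at least two, then some convolution fibre has nonzero odd rational cohomology.
\end{cor}

\begin{rem}
The transversal slice to $G(\cO)\cdot t^\nu$ in $\Gr_{\leq\lambda_1+\dots+\lambda_r}$ is a conical symplectic singularity, and its preimage under $\pi$ is a partial resolution of it \cite{KWWY}. Loop rotation contracts the slice to $t^\nu$, so this preimage has the cohomology of the fibre over $t^\nu$. Hence the vanishing of odd cohomology for symplectic resolutions \cite{Kaledin} does not extend to these partial resolutions, even in type $A_2$.
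\end{rem}

\section{A characterisation of affine pavings}\label{sec:pavings}

We call a dominant coweight $\lambda$ \emph{elementary} if it is minuscule, or if $G=\PGL_n$ and $\lambda$ is a multiple of $\omega_1$ or of $\omega_{n-1}$. By the classification in \cite[Section 4.6]{Howe}, $V_\lambda$ is weight multiplicity free if and only if $\lambda$ is elementary or we are in one of the following cases:
\begin{enumerate}
\item[(a)] $G$ is of type $C_n$, $n\geq2$, and $V_\lambda$ is the vector representation of $\mathfrak{so}_{2n+1}$.
\item[(b)] $G$ is of type $B_3$, and $V_\lambda$ is the $14$-dimensional summand of $\bigwedge^3\CC^6$ for $\mathfrak{sp}_6$.
\item[(c)] $G$ is of type $G_2$, and $\dim V_\lambda=7$.
\end{enumerate}

\begin{prop}\label{prop:torsion}
Let $p=2$ in cases {\rm(a)} and {\rm(b)}, and $p=3$ in case {\rm(c)}. Then some $\{\lambda\}$-fibre $F$ satisfies $H^{\odd}(F;\FF_p)\neq0$. In particular, $H^*(F;\ZZ)$ has $p$-torsion.
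\end{prop}
\begin{proof}
In all three cases $\lambda^*=\lambda$. By Corollary \ref{cor:criterion} it suffices to find a $p$-admissible subsystem of rank two and coweights $\mu,\mu'$ with $\Omega=\{1,s_1,s_2\}$. The assertion on torsion then follows from Theorem \ref{thm:rational}. We write roots in the usual coordinates $\eps_i$ and coweights in the dual basis $e_i$.

(a) Here $\Pi(\lambda)=\{0,\pm e_1,\dots,\pm e_n\}$. The subsystem $\Psi=\{\pm2\eps_1,\pm2\eps_2\}$ equals $\Phi\cap\ZZ\Psi$, and the torsion subgroup of $\ZZ\Phi/\ZZ\Psi$ has order two. For $\mu=\mu'=\frac12(e_1+\dots+e_n)$ and $w=1,s_1,s_2,s_1s_2$, the coweight $\mu-w\mu'$ takes the values
\[
0,\qquad e_1,\qquad e_2,\qquad e_1+e_2.
\]
Exactly the first three lie in $\Pi(\lambda)$.

(b) Here $\Pi(\lambda)$ consists of the vectors $\pm e_i$ and $\pm e_1\pm e_2\pm e_3$. The subsystem $\Psi=\{\pm\eps_1\pm\eps_2\}$ equals $\Phi\cap\ZZ\Psi$, and the torsion subgroup again has order two. For $\mu=e_1+e_3$ and $\mu'=e_1$ the values of $\mu-w\mu'$ are
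\[
e_3,\qquad e_1-e_2+e_3,\qquad e_1+e_2+e_3,\qquad 2e_1+e_3,
\]
and once more exactly the first three lie in $\Pi(\lambda)$.

(c) Let $\Psi$ be the set of long roots. It is of type $A_2$, equals $\Phi\cap\ZZ\Psi$, and spans a sublattice of index three. The set $\Pi(\lambda)$ consists of $0$ and the coroots of $\Psi$, and $\lambda$ is the highest of these. With $\mu=\mu'=\lambda$ we are in the situation of Example \ref{ex:octagon}.
\end{proof}

For elementary coweights we construct pavings from Iwahori orbits, an approach also used in \cite{Haines2}. Let $I\subset G(\cO)$ be the preimage of a Borel subgroup of $G$ containing $T$. Its orbits $C_\gamma=I\cdot t^\gamma$ are pairwise distinct affine spaces, and they pave every Schubert variety. Writing $C_\gamma$ as a product of affine root subgroups, one obtains a morphism $\sigma_\gamma:C_\gamma\to I$ with $\sigma_\gamma(L)t^\gamma=L$.

\begin{lem}\label{lem:cell}
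If $\lambda$ is elementary, then for all coweights $\gamma,\delta$ the variety
\[
A(\gamma,\delta;\lambda)=\{L\in C_\gamma\mid d(L,t^\delta)\leq\lambda\}
\]
is empty or an affine space.
\end{lem}
\begin{proof}
Let $\lambda$ be minuscule. The variety $\Sigma=\{L\mid d(L,t^\delta)\leq\lambda\}$ is a partial flag variety, on which the stabiliser $t^\delta G(\cO)t^{-\delta}$ of $t^\delta$ acts through its quotient $G$. The group $I$ contains one of any two opposite affine root subgroups. Hence the image of $I\cap t^\delta G(\cO)t^{-\delta}$ in $G$ contains $T$ and one of any two opposite root subgroups, and so it contains a Borel subgroup that contains $T$. Each orbit of this Borel subgroup in $\Sigma$ lies in a single $I$-orbit and contains exactly one of the points $t^{\gamma'}$. Therefore $\Sigma\cap C_\gamma$ is empty or a single Schubert cell of $\Sigma$.

Let now $G=\PGL_n$ and $\lambda=a\omega_{n-1}$. We represent points of $\Gr$ by $\cO$-lattices in $\cK^n$, with $t^\gamma$ spanned by the vectors $t^{\gamma_j}e_j$. The condition $d(L,t^\delta)\leq\lambda$ means that $L$ is represented by a sublattice of colength $a$ in $t^\delta$. If $A(\gamma,\delta;\lambda)$ is nonempty, we may lift $\gamma$ and $\delta$ to $\ZZ^n$ in such a way that $\sum\gamma_j-\sum\delta_j=a$. The condition then reads $L\subset t^\delta$.

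The monomials $t^ie_j$ can be totally ordered so that $I$ is upper triangular, in the sense that it sends each monomial to a nonzero multiple of itself plus later monomials. Every lattice in $C_\gamma$ has a unique $\cO$-basis of the form
\[
v_j=t^{\gamma_j}e_j+\sum_m c_{j,m}\,m,\qquad j=1,\dots,n,
\]
where $m$ runs through the finitely many monomials that are later than $t^{\gamma_j}e_j$ and do not lie in $t^\gamma$. The $c_{j,m}$ are affine coordinates on $C_\gamma$. We have $L\subset t^\delta$ if and only if $t^\gamma\subset t^\delta$ and $c_{j,m}=0$ for all $m\notin t^\delta$. So $A(\gamma,\delta;\lambda)$ is a coordinate subspace.

Passing to dual lattices exchanges $a\omega_1$ and $a\omega_{n-1}$, and replaces $I$ by another group of the same kind. This settles the remaining case.
\end{proof}

\begin{prop}\label{prop:paving}
If $\lambda_1,\dots,\lambda_r$ are elementary, then $F=F(\lambda_\bullet;t^0,t^\nu)$ is paved by affine spaces.
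\end{prop}
\begin{proof}
The variety $F$ is closed in a product of $r-1$ Schubert varieties, which is paved by the products $C_{\gamma_1}\times\dots\times C_{\gamma_{r-1}}$. It suffices to show that the intersection $F(\gamma_1,\dots,\gamma_{r-1};\nu)$ of $F$ with such a product is empty or an affine space. For $r=1$ there is nothing to prove.

The group $I$ fixes $t^0$ and preserves $d$ and all the cells. Hence, for $r\geq2$, the assignment
\[
(L_1,\dots,L_{r-1})\longmapsto\bigl((g^{-1}L_1,\dots,g^{-1}L_{r-2}),L_{r-1}\bigr),\qquad g=\sigma_{\gamma_{r-1}}(L_{r-1}),
\]
is an isomorphism
\[
F(\gamma_1,\dots,\gamma_{r-1};\nu)\cong F(\gamma_1,\dots,\gamma_{r-2};\gamma_{r-1})\times A(\gamma_{r-1},\nu;\lambda_r).
\]
Here the first factor is formed with $\lambda_1,\dots,\lambda_{r-1}$. We conclude by Lemma \ref{lem:cell} and induction on $r$, in which $\nu$ is allowed to be any coweight.
\end{proof}

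\begin{thm}\label{thm:pavings}
For a symmetric set $\Lambda$ of dominant coweights the following conditions are equivalent:
\begin{enumerate}
\item Every $\Lambda$-fibre is paved by affine spaces.
\item $H^{\odd}(F;k)=0$ for every $\Lambda$-fibre $F$ and every field $k$.
\item Every $\lambda\in\Lambda$ is elementary.
\end{enumerate}
In particular, all convolution fibres for $G$ are paved by affine spaces if and only if $G=\PGL_2$.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ was noted in Section \ref{sec:prep}, and $(3)\Rightarrow(1)$ is Proposition \ref{prop:paving}. Given (2), Theorem \ref{thm:rational} shows that each $V_\lambda$ is weight multiplicity free, and Proposition \ref{prop:torsion} excludes the cases (a), (b) and (c). This proves $(2)\Rightarrow(3)$.

For the last assertion, all dominant coweights of $\PGL_2$ are elementary, and Corollary \ref{cor:rank} applies to every other group.
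\end{proof}

\section{Convolutions with two factors}\label{sec:two}

A fibre with two factors is the intersection of a Schubert variety with a translate of another one. In most types these intersections already have odd cohomology.

\begin{lem}\label{lem:two}
Let $\Psi$ be $p$-admissible of type $A_2$ or $A_1\times A_1\times A_1$. Assume that some simple root $\alpha$ of $\Phi$ occurs with positive coefficient in every simple root of $\Psi$. Then $H^{\odd}(F;k)\neq0$ for some fibre $F$ with two factors.
\end{lem}
\begin{proof}
Let $\mu'=\rho$, and let $\mu$ be a multiple of $\rho$ so large that
\[
\lambda=\mu-w_0\rho-\alpha^\vee
\]
and all the coweights $\mu-w\rho$, $w\in W_H$, are dominant. Then $w\in\Omega$ if and only if $\mu-w\rho\leq\lambda$, that is, if and only if $\alpha^\vee\leq w\rho-w_0\rho$. This fails for $w=w_0$. For any other $w$, the coweight $w\rho-w_0\rho$ is a nonempty sum of simple coroots of $\Psi$, and $\alpha^\vee$ occurs in each of them. So $\Omega=W_H\setminus\{w_0\}$, and Corollary \ref{cor:criterion} applies.
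\end{proof}

\begin{thm}\label{thm:two}
If $G$ is not of type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$, then some convolution fibre $F$ with two factors is not paved by affine spaces. One can achieve $H^{\odd}(F;\FF_3)\neq0$ in type $G_2$, and $H^{\odd}(F;\QQ)\neq0$ in all other cases.
\end{thm}
\begin{proof}
We exhibit $\Psi$ and $\alpha$ as in Lemma \ref{lem:two}. In type $G_2$ we take the $3$-admissible system of long roots and the long simple root.

Each of the other Dynkin diagrams contains a subdiagram of type $A_5$, $B_3$, $C_3$ or $D_4$, so it suffices to find a Levi subsystem in these four types. In type $A_5$ we take the subsystem with simple roots
\[
\eps_1-\eps_4,\qquad\eps_2-\eps_5,\qquad\eps_3-\eps_6,
\]
and $\alpha=\eps_3-\eps_4$. In types $B_3$, $C_3$ and $D_4$ the roots $\eps_1-\eps_3$ and $\eps_2+\eps_3$ are the simple roots of a Levi subsystem of type $A_2$, and $\alpha=\eps_2-\eps_3$ occurs in both.
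\end{proof}

\begin{ex}
For $\PGL_6$ there is an example that can be checked by linear algebra. Let $x$ be a nilpotent endomorphism of $\CC^{12}$ of Jordan type $(3,3,3,1,1,1)$. Consider the variety $F$ of six-dimensional $x$-stable subspaces $V$ such that the endomorphisms induced on $V$ and on $\CC^{12}/V$ both have square zero and rank at most two. This is the convolution fibre for $\lambda_1=\lambda_2=(2,2,1,1,0,0)$ and $\nu=(3,3,3,1,1,1)$.

Write $\CC^{12}=E_1\oplus E_2\oplus E_3$, where $x$ has type $(3,1)$ on each $E_i$, and let $(\CC^*)^3$ scale the summands. The $x$-stable planes $V_i\subset E_i$ form a projective line. The rank of $x$ on $V_i$ is zero at one point of this line, which we call $0$, and is one elsewhere. The rank on $E_i/V_i$ is zero at a different point $\infty$, and is one elsewhere. Hence one component of the fixed point set in $F$ is
\[
\{(z_1,z_2,z_3)\in(\PP^1)^3\mid z_i=0\text{ for some }i,\ z_j=\infty\text{ for some }j\}.
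\]
This is a hexagon of projective lines, so $H^{\odd}(F;\QQ)\neq0$ by Lemma \ref{lem:smith}.
\end{ex}

\begin{que}
Are all convolution fibres with two factors paved by affine spaces in types $A_2$, $A_3$, $A_4$ and $B_2$? By Corollary \ref{cor:rank} the answer is negative in each of these types once more factors are allowed, but we do not know it for two.
\end{que}

\end{document}
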